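\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\np}{\mathsf{NP}}
\newcommand{\rp}{\mathsf{RP}}
\newcommand{\Op}{\mathcal{O}}
\DeclareMathOperator{\rad}{rad}

\title{Perturbation Resilient Non-Uniform $k$-Center\\ via Intervals and Exact Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Uniform $k$-center (NUkC) problem asks for the least factor by which $k$ prescribed radii must be scaled so that balls of these radii can cover a finite metric space. Bandyapadhyay [APPROX, 2020] showed that perturbation resilient instances can be solved in polynomial time when the number of distinct radii is constant, and that they are hard even to approximate otherwise. Both proofs pass through firefighter problems on trees. We give shorter proofs of both theorems that do not. For the algorithm, we show that the optimal clusters are intervals of the order in which Prim's algorithm visits the points, so that a single recurrence finds the optimum. For the hardness, we give a direct reduction from Exact Cover by 3-Sets to instances on the real line.
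\end{abstract}

\section{Introduction}

\textit{Perturbation resilience}, due to Bilu and Linial \cite{BL12}, is one way to go beyond the worst case analysis of hard problems. An instance is $\psi$-perturbation-resilient if distorting its numbers by a factor of up to $\psi$ cannot change its optimal solution.

For center based clustering, exact polynomial time algorithms were found for $\psi=3$ by Awasthi {\em et al.} \cite{ABS12}, for $\psi=1+\sqrt2$ by Balcan and Liang \cite{BL16}, and for $\psi=2$ by Angelidakis {\em et al.} \cite{AMM17}. Balcan {\em et al.} \cite{BHW16} had reached $\psi=2$ for $k$-center, and showed that no smaller value suffices unless $\np=\rp$. They also solved $k$-center with large clusters under the $(3,\epsilon)$ version of the notion \cite{BL16}, in which a perturbation may move an $\epsilon$ fraction of the points to other clusters. Chekuri and Gupta \cite{CG18} treated $k$-center with outliers.

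The following problem of Chakrabarty {\em et al.} \cite{CGK16} contains $k$-center, with or without outliers, as a special case.

\begin{definition}
(NUkC with $t$ radii classes) The input is a metric space $(P,d)$ on $n$ points, radii $r_1>\dots>r_t\ge0$, and multiplicities $k_1,\dots,k_t$ with sum $k$. A \emph{placement} of \emph{dilation} $\alpha$ is a cover of $P$ by balls centered in $P$, of which $k_i$ have radius $\alpha r_i$ for each $i$. The task is to find a placement of least dilation.
\end{definition}

\paragraph{Our results.} We give new proofs of the two main results of Bandyapadhyay \cite{Ban20}.

\begin{enumerate}
\item \textit{An exact polynomial time algorithm for constant $t$, under $2$-perturbation-resilience, and under $(3,\epsilon)$-perturbation-resilience with optimal clusters of more than $\epsilon n+1$ points} (Theorem~\ref{th:alg}). The proof in \cite{Ban20} establishes that the clusters are separated, once for each assumption. It then guesses the dilation, builds a layered tree, reduces to a firefighter problem with forbidden nodes, and solves that problem by dynamic programming over subforests. We prove one separation lemma for both assumptions, and replace all the later steps by cutting a list of the points into intervals.

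\item \textit{Hardness of $\gamma$-approximation under $\gamma$-perturbation-resilience, unless $\np=\rp$, in tree metrics and in Euclidean metrics of every dimension} (Theorem~\ref{th:hard}). The proof in \cite{Ban20} goes from 1-in-3SAT through an unambiguous firefighter problem to NUkC, and then applies a tree embedding. We use one reduction, whose analysis consists of counting balls and comparing two sums.
\end{enumerate}

Several ingredients are borrowed. The statement of the separation lemma is from \cite{Ban20}. So is the idea of proving it by shortening a star of edges, which follows similar perturbations in \cite{BHW16,AMM17}. Our addition is an exchange argument showing that the shortened edges do not lower the optimum. This also repairs a step in the arXiv version of \cite{Ban20}. Claim~1 there, for the $(3,\epsilon)$ case, uses an inequality that is justified only when a shortest path crosses a shortened edge \emph{away from} the hub of the star. Our argument does not depend on the direction.

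That single linkage clusters are contiguous in Prim's order \cite{Pri57} is known in cluster visualization \cite{HBKPH09}, and optimal partitioning into intervals is classical \cite{Fis58}. The lower bound uses geometrically growing radii as in \cite{CGK16,Ban20}. As in \cite{BHW16}, it starts from a problem with a unique solution and derives resilience from the uniqueness of near-optimal clusterings.

\paragraph{Related work and Open questions.} Dynamic programming over a cluster hierarchy or a spanning tree is the usual method for resilient instances \cite{ABS12,BL16,AMM17,CG18}. Ravichandran and Reyzin \cite{RR26} recently solved stable instances of the sum-of-radii objective. For approximation algorithms for NUkC without stability, see Blauth and Pr\"u{\ss}ner \cite{BP26} and the references there. We do not know whether the factor $3$ in the $(3,\epsilon)$ result can be lowered to $2$.

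\paragraph{Organization.} Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:prop} proves the separation lemma, and Section~\ref{sec:alg} derives the algorithm from it. Section~\ref{sec:hard} proves the lower bound. The only outside result used is Fact~\ref{fact:x3c}, which is needed only for the lower bound.

\section{Preliminaries}\label{sec:prelim}

Let $\rho_1,\dots,\rho_k$ be the radii listed with multiplicity. We assume that $k<n$ and that some $\rho_i$ is positive, since otherwise the problem is trivial. For nonempty $X\subseteq P$, let
\[
\rad(X)=\min_{c\in P}\max_{x\in X}d(c,x),
\]
and call a minimizer $c$ a \emph{center} of $X$. We say that $X$ is \emph{$\sigma$-isolated} if $d(x,y)>\sigma$ for all $x\in X$ and $y\in P\setminus X$.

A \emph{solution} is a sequence $C=(C_1,\dots,C_k)$ of nonempty sets that partition $P$. Its \emph{dilation} is $\max_i\rad(C_i)/\rho_i$, where $0/0=0$ and $x/0=\infty$ for $x>0$. Its \emph{clustering} is the unordered partition. A clustering is \emph{optimal} if it comes from a solution of least dilation.

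Solutions and placements have the same optimum. A solution yields a placement by putting the balls at the centers of its clusters. A placement yields a solution by assigning each point to a ball containing it, and then filling each empty cluster with one point taken from a cluster that has at least two. The optimal dilation is positive and finite. Scaling all radii by a common factor does not change which solutions are optimal.

A \emph{$\psi$-perturbation} of $d$ is a metric $d'$ on $P$ with $d/\psi\le d'\le d$. Two clusterings $\{C_1,\dots,C_k\}$ and $\{D_1,\dots,D_k\}$ are \emph{$\epsilon$-close} if $\sum_i|C_i\setminus D_{f(i)}|\le\epsilon n$ for some permutation $f$.

\begin{definition}
An instance is \emph{$\psi$-perturbation-resilient} ($\psi$-PR) if one clustering is the unique optimal clustering for every $\psi$-perturbation of $d$, including $d$ itself. It is \emph{$(\psi,\epsilon)$-PR} if every optimal clustering for every $\psi$-perturbation of $d$ is $\epsilon$-close to every optimal clustering for $d$.
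\end{definition}

Admitting empty clusters would only make these assumptions stronger, so our algorithm covers that convention too. The lower bound holds under either convention.

In Sections \ref{sec:prop} and \ref{sec:alg}, we fix an optimal clustering $\Op$ and assume one of the following.
\begin{itemize}
\item[(I)] $\psi=2$ and the instance is $2$-PR.
\item[(II)] $\psi=3$, the instance is $(3,\epsilon)$-PR, and each cluster of $\Op$ has more than $\epsilon n+1$ points.
\end{itemize}

\begin{observation}\label{obs:close}
Let $\mathcal D$ be an optimal clustering for a $\psi$-perturbation of $d$. Then no cluster of $\Op$ contains two clusters of $\mathcal D$. In case (II), no cluster of $\mathcal D$ is a singleton.
\end{observation}

\begin{proof}
In case (I), $\mathcal D=\Op$. In case (II), closeness gives a bijection under which each cluster of $\mathcal D$ shares more than $(\epsilon n+1)-\epsilon n=1$ points with its partner in $\Op$. So it is not a singleton, and the only cluster of $\Op$ that can contain it is its partner.
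\end{proof}

\section{Properties of Perturbation Resilience}\label{sec:prop}

For the analysis, scale the radii so that the optimal dilation is $1$. An \emph{arrangement} is an optimal solution whose clustering is $\Op$. Thus it is an ordering $(C_1,\dots,C_k)$ of the clusters of $\Op$ with $\rad(C_i)\le\rho_i$ for all $i$.

\begin{lemma}\label{lem:sep}
In every arrangement $C$, each cluster $C_i$ is $\rho_i$-isolated.
\end{lemma}

\begin{proof}
Suppose not. Among all arrangements $C$ and positions $a$ such that $C_a$ is not $\rho_a$-isolated, take a pair for which $\rho:=\rho_a$ is largest. By this choice,
\begin{equation}\label{eq:max}
\text{in every arrangement $E$, the cluster $E_i$ is $\rho_i$-isolated whenever $\rho_i>\rho$.}
\end{equation}
Pick $p\in C_a$ and $q\in C_b$ with $b\ne a$ and $d(p,q)\le\rho$. Then $\rho>0$, and $\rho_b\le\rho$ by \eqref{eq:max}. Let
\[
S=C_a\cup\{q\}\ \text{ in case (I)},\qquad S=C_a\cup C_b\ \text{ in case (II)}.
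\]
Both $C_a$ and $C_b$ have diameter at most $2\rho$, so all of $S$ lies within distance $\psi\rho$ of $p$.

Take the complete graph on $P$ with edge lengths $d$, and add a \emph{shortcut} of length $\rho$ between $p$ and each other point of $S$. Let $d'$ be the shortest path metric, and write $\rad'$ for the radius under $d'$. Every edge $uv$ has length at least $d(u,v)/\psi$, so $d'$ is a $\psi$-perturbation. There are two situations in which the shortcuts do not help a set $X$.
\begin{itemize}
\item[(a)] If $\rad'(X)<\rho$, then $\rad(X)=\rad'(X)$.
\item[(b)] Let $E$ be an arrangement and $\rho_i>\rho$. If $X$ meets $E_i$ and $\rad'(X)\le\rho_i$, then $X\subseteq E_i$ and $\rad(X)=\rad'(X)$.
\end{itemize}
Statement (a) holds because a path shorter than $\rho$ contains no shortcut. For (b), note that $E_i$ is $\rho_i$-isolated by \eqref{eq:max}. Hence it is neither $C_a$ nor $C_b$, and no shortcut touches it. So a path of length at most $\rho_i$ that starts in $E_i$ stays in $E_i$ and contains no shortcut. Apply this first to a shortest path from a point of $X\cap E_i$ to a $d'$-center of $X$, and then to shortest paths from that center to the points of $X$.

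\begin{claim}
The optimal dilation under $d'$ is $1$.
\end{claim}

\begin{proof}
It is at most $1$, as $d'\le d$. Suppose that an optimal solution $D$ for $d'$ has dilation less than $1$. Let $E$ be an arrangement that agrees with $D$ in as many positions as possible. We show that $E_i=D_i$ whenever $\rho_i>\rho$.

Otherwise, take a position $i$ with $E_i\ne D_i$ and $\rho_i$ largest, so that $\rho_i>\rho$. Any $D_j$ that meets $E_i$ differs from $E_j$, and therefore has $\rho_j\le\rho_i$. By (b), it lies inside $E_i$ and has $\rad(D_j)\le\rho_j$. By Observation~\ref{obs:close} there is only one such $D_j$, so $E_i=D_j$. Now swap $E_i$ and $E_j$. The result is an arrangement, because $\rad(E_i)\le\rho_j$ and $\rad(E_j)\le\rho_j\le\rho_i$. It gains an agreement with $D$ at position $j$ and loses none, contrary to the choice of $E$.

It follows that $\rad(D_i)=\rad'(D_i)$ for all $i$: use (b) if $\rho_i>\rho$, and (a) if $\rho_i\le\rho$. So $D$ has dilation less than $1$ under $d$ as well, which is impossible.
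\end{proof}

Every nonempty subset of $S$ has $d'$-radius at most $\rho=\rho_a$. By the claim, each of the following modifications of $C$ is therefore optimal for $d'$.

In case (I), move $q$ from $C_b$ to $C_a$. If this empties position $b$, refill it with one point from a cluster of $\Op$ of size at least two, which exists since $k<n$. Either way a cluster of $\Op$ has been split, contradicting $2$-PR.

In case (II), replace $C_a$ by $S\setminus\{q\}$ and $C_b$ by $\{q\}$. The singleton contradicts Observation~\ref{obs:close}.
\end{proof}

\section{NUkC with a Constant Number of Radii Classes}\label{sec:alg}

\begin{theorem}\label{th:alg}
Consider NUkC instances that are $2$-PR, or that are $(3,\epsilon)$-PR with optimal clusters of more than $\epsilon n+1$ points. An optimal solution can be found with $O(n^3+tn^2K)$ arithmetic operations, where $K=\prod_{i=1}^t(k_i+1)\le\min\{n^t,2^k\}$. In particular, the running time is polynomial when $t$ is constant.
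\end{theorem}

\subsection{Ordering the Points}

List the points as in Prim's algorithm: $p_1$ is arbitrary, and $p_{j+1}$ is an unlisted point nearest to the set $\{p_1,\dots,p_j\}$. An \emph{interval} is a set of the form $\{p_{\ell+1},\dots,p_j\}$ with $\ell<j$.

\begin{lemma}\label{lem:prim}
If $X$ is $\sigma$-isolated and $\rad(X)\le\sigma$, then $X$ is an interval.
\end{lemma}

\begin{proof}
Let $c$ be a center of $X$. By isolation, $c\in X$. Let $A$ be the possibly empty set of points listed before the first point of $X$. That first point is farther than $\sigma$ from $A$, and it was a nearest choice. So every point outside $A$ is farther than $\sigma$ from $A$.

Consider a step at which the list consists of $A$ and a nonempty proper subset of $X$. Every unlisted point outside $X$ is farther than $\sigma$ from the list. Some unlisted point of $X$ is within $\sigma$ of the list, namely $c$ if it is unlisted, and any of them otherwise. Hence the next point belongs to $X$, and this continues until $X$ is exhausted.
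\end{proof}

\subsection{Proof of Theorem \ref{th:alg}}

By Lemmas \ref{lem:sep} and \ref{lem:prim}, the clusters of $\Op$ are intervals. So it suffices to find the best solution made of intervals, which requires no knowledge of the optimal dilation.

For an integer vector $m$ with $0\le m_i\le k_i$, let $F(j,m)$ be the least dilation of a partition of $\{p_1,\dots,p_j\}$ into intervals, exactly $m_i$ of which are given the radius $r_i$ for each $i$. Then $F(0,0)=0$, and $F(0,m)=\infty$ for $m\ne0$. For $j\ge1$, choosing the last interval and its radius gives
\[
F(j,m)=\min_{\substack{0\le\ell<j\\ i:\ m_i\ge1}}\ \max\left\{F(\ell,m-e_i),\ \frac{\rad(\{p_{\ell+1},\dots,p_j\})}{r_i}\right\},
\]
where $e_i$ is the $i$th unit vector and an empty minimum is $\infty$. The optimal dilation is $F(n,(k_1,\dots,k_t))$, and tracing back the minimizers gives an optimal solution.

The list and the radii of all intervals take $O(n^3)$ operations, by keeping a running maximum for each left endpoint and each candidate center. The table has $(n+1)K$ entries, each computed with $O(tn)$ operations. \qed

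\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{th:hard}
Let $c$ be a constant and $1\le\gamma\le c^{n^c}$. Unless $\np=\rp$, no polynomial time algorithm finds a $\gamma$-approximate placement for every $\gamma$-PR instance of NUkC. This holds even if $P$ is a subset of the real line.
\end{theorem}

A finite subset of the line is a tree metric, and it lies isometrically in Euclidean space of every dimension. So the theorem includes both the tree and the Euclidean lower bounds of \cite{Ban20}. We reduce from the following problem.

\medskip
\noindent EXACT COVER BY 3-SETS (X3C)

INSTANCE: Three-element subsets $T_1,\dots,T_N$ of $\{1,\dots,3h\}$.

QUESTION: Is there an \emph{exact cover}, that is, a choice of $h$ triples that partition $\{1,\dots,3h\}$?

\medskip
Satisfiability reduces to X3C in a way that preserves the number of solutions \cite[Section~3]{HMRS98}. The theorem of Valiant and Vazirani \cite{VV86} therefore gives the following standard fact.

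\begin{fact}\label{fact:x3c}
Unless $\np=\rp$, no polynomial time algorithm accepts all X3C instances with exactly one exact cover and rejects all those with none.
\end{fact}

\subsection{The Construction}

We may assume that $N>h$ and that $c$ is a positive integer. The instance will have $n=12N$ points. Put $M=6h$, $\beta=20c^{n^c}\ge20\gamma$ and $L=\beta^{M+1}$.

The six \emph{types} of a triple $T$ are the numbers $e$ and $M+1-e$ for $e\in T$. They lie in $\{1,\dots,M\}$, and their sum is $3(M+1)$ for every $T$. For $1\le s\le N$ and $1\le u\le6$, let $j$ be the $u$th type of $T_s$, and create a \emph{pair of type $j$} consisting of the points
\[
(s\beta+u)L\qquad\text{and}\qquad(s\beta+u)L+\beta^j.
\]
The six pairs of $T_s$ form its \emph{group}, which has diameter at most $6L$. There are $N-h$ \emph{large} balls of radius $6L$, and one \emph{small} ball of radius $\beta^j$ for each $j=1,\dots,M$. All these numbers have polynomially many bits.

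Distinct groups are at distance at least $(\beta-6)L>2\gamma\cdot6L$. Distinct pairs are at distance at least $(\beta-1)\beta^M>2\gamma\beta^M$. Also $\beta^{j+1}>2\gamma\beta^j$. Hence, at dilation at most $\gamma$:
\begin{itemize}
\item a large ball meets only one group, and a small ball meets only one pair;
\item the $j$th small ball can contain a pair only if its type is at most $j$.
\end{itemize}
Given a placement, call a group \emph{open} if no large ball meets it.

\begin{lemma}\label{lem:cover}
If an exact cover exists, then there is a placement of dilation $1$. Conversely, in every placement of dilation at most $\gamma$, the triples of the open groups form an exact cover, and the balls are exactly the pairs of the open groups together with the remaining groups.
\end{lemma}

\begin{proof}
Each type $j$ occurs exactly once among the pairs of an exact cover. Cover that pair by the $j$th small ball, and cover each of the other $N-h$ groups by a large ball.

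Conversely, at least $h$ groups are open. They contain at least $6h$ pairs, each of which needs its own small ball, and there are only $6h$ small balls. So exactly $h$ groups are open, each of their pairs is met by exactly one ball, and so is each remaining group. That ball must then equal the pair or group that it meets.

The pair in the $j$th small ball has type at most $j$. But the types of the $h$ open groups add up to
\[
3h(M+1)=1+2+\dots+M,
\]
so this type is exactly $j$ for every $j$. The types of a triple that are at most $3h$ are its elements. Hence each element lies in exactly one triple whose group is open.
\end{proof}

\subsection{Proof of Theorem \ref{th:hard}}

Suppose that the X3C instance has exactly one exact cover. By Lemma~\ref{lem:cover}, the optimal dilation is at most $1$, and all solutions of dilation at most $\gamma$ have the same clustering. Let $d'$ be any $\gamma$-perturbation. An optimal solution for $d'$ has dilation at most $1$ under $d'$, and hence at most $\gamma$ under $d$. So it has that same clustering, and the instance is $\gamma$-PR.

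Now assume that a $\gamma$-approximation algorithm for $\gamma$-PR instances exists. Run it on the constructed instance for its polynomial time bound. Accept if it outputs a placement whose open groups give an exact cover, and reject otherwise. An X3C instance with no exact cover is always rejected. For an instance with exactly one, the algorithm returns a placement of dilation at most $\gamma$, and we accept by Lemma~\ref{lem:cover}. Fact~\ref{fact:x3c} now gives $\np=\rp$. \qed

\end{document}
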